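\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{case}{Case}
\newtheorem{step}{Step}
\newcommand{\out}{\operatorname{out}}
\newcommand{\slack}{\operatorname{slack}}

\begin{document}
\title{Coloring unions of many degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M=(m_1,\dots,m_s)$ be a sequence of positive integers with sum $S$. A graph is \textbf{$M$-composed} if it is the union of graphs $G_1,\dots,G_s$, where $G_i$ is $m_i$-degenerate. Extending a question of Tarsi, Klein and Sch\"onheim conjectured that complete graphs have the largest chromatic number among $M$-composed graphs. Equivalently, every $M$-composed graph has chromatic number at most $\nu(M)=S+\frac12\big(1+\sqrt{1+8\sum_{i<j}m_im_j}\,\big)$. We prove this inequality up to an additive error $S^{-1/400}$, even for list coloring, when $S$ is large and every $m_i$ is at most $S^{1/400}$. In this range the conjecture is therefore off by at most one color, and it holds exactly unless $\nu(M)$ lies just below an integer. In particular, for even $d$ and large $s$, the maximum chromatic number of a union of $s$ graphs of degeneracy at most $d$ is $2sd-d/2$. The proof gives a general sufficient condition for choosability in terms of orientations. The full conjecture remains open.
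\end{abstract}

{\bf Keywords}: Degenerate graph; Graph decomposition; Chromatic number; List coloring; Orientation

{\bf MSC2020}: 05C15

\section{Introduction}
Graphs in this paper are finite and have no loops or multiple edges. We write $x^{+}=\max\{x,0\}$. For a vertex set $Y$, let $e(Y)$ and $\bar e(Y)$ be the numbers of adjacent and of nonadjacent pairs in $Y$. Let $N_Y(v)$ be the set of neighbors of $v$ in $Y$, and let $\deg_Y(v)=|N_Y(v)|$. The number of edges between disjoint sets $Y$ and $Y'$ is $e(Y,Y')$.

Suppose that each vertex $v$ of a graph $G$ has a list $L(v)$ of colors. An \textbf{$L$-coloring} is a proper coloring in which every vertex takes a color from its own list. If one exists whenever all lists have size $k$, then $G$ is \textbf{$k$-choosable}. The least such $k$ is the \textbf{choice number} $\chi_\ell(G)$, which is at least the chromatic number $\chi(G)$.

A graph is \textbf{$m$-degenerate} if its vertices have an order in which every vertex has at most $m$ earlier neighbors. Let $M=(m_1,\dots,m_s)$ be a sequence of positive integers. A graph is \textbf{$M$-composed} if its edges can be partitioned into spanning subgraphs $G_1,\dots,G_s$ such that $G_i$ is $m_i$-degenerate. Throughout the paper,
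\[
S=\sum_{i}m_i,\qquad \sigma=\frac1S\sum_i m_i^2,\qquad
\nu(M)=S+\frac{1+\sqrt{1+8\sum_{i<j}m_im_j}}{2}.
\]

Tarsi asked whether the union of a forest and a $2$-degenerate graph is always $5$-colorable. Klein \cite{Klein} studied the sequences $M=(1,m)$, and the general problem was stated as follows; see also \cite[Problem 4.2]{JT}.

\begin{conjecture}[Klein and Sch\"onheim \cite{KS95}]\label{KS}
Every $M$-composed graph $G$ satisfies $\chi(G)\le \nu(M)$.
\end{conjecture}

We prove this inequality up to an additive error that tends to zero, provided that each $m_i$ is small compared with $S$. Since $\chi(G)$ is an integer, the error usually disappears.

Section~\ref{sec:main} states the main result and derives it from a theorem on oriented graphs. Section~\ref{sec:structure} gives a structural result on graphs whose average degree is close to the number of colors. Section~\ref{sec:orientation} proves the theorem on oriented graphs. Exact values are obtained in Section~\ref{sec:applications}, and the last section describes the cases that are left open.

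\section{Clique type result}\label{sec:main}
The bound in Conjecture~\ref{KS} comes from complete graphs.

\begin{theorem}[Klein and Sch\"onheim \cite{KS93}]\label{complete}
The complete graph $K_n$ is $M$-composed if and only if $n\le\nu(M)$.
\end{theorem}

Every nonempty subgraph of an $M$-composed graph has average degree less than $2S$, so greedy coloring gives the upper bound $2S$. When every $m_i$ is small compared with $S$, this exceeds $\nu(M)$ by about $(\sigma-1)/2$. The edge bound of Kostochka and Yancey \cite{KY} does not improve on $2S$, since it allows $2S$-critical graphs of average degree less than $2S$. The closest earlier result that we know is the following. Here $\operatorname{mad}$ is the maximum average degree and $\omega$ is the clique number.

\begin{theorem}[Kelly and Postle \cite{KP}]
There is $\varepsilon>0$ such that every graph $G$ with $\omega(G)\le \operatorname{mad}(G)-\log^{10}\operatorname{mad}(G)$ satisfies $\chi_\ell(G)\le\lceil(1-\varepsilon)(\operatorname{mad}(G)+1)+\varepsilon\omega(G)\rceil$.
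\end{theorem}

This closes a small fraction of the gap between $2S$ and $\nu(M)$ when that gap is at least polylogarithmic in $S$. Our main result reduces the gap to $o(1)$.

\begin{theorem}\label{main}
There is a constant $S_0$ with the following property. If $S\ge S_0$ and $m_i\le S^{1/400}$ for all $i$, then every $M$-composed graph $G$ satisfies
\[
\chi(G)\le\chi_\ell(G)\le\nu(M)+S^{-1/400}.
\]
\end{theorem}

The degeneracy orders enter the proof only through the next parameter.

\begin{definition}
Fix an integer $k$ and an orientation of $G$. For $v\in Y\subseteq V(G)$, let $\out_Y(v)$ be the number of out-neighbors of $v$ outside $Y$. If $|Y|=k+1-p$ with $p\ge0$, then the \textbf{slack} of $Y$ is
\[
\slack(Y)=\bar e(Y)+\sum_{v\in Y}\big(p-\out_Y(v)\big)^{+}.
\]
\end{definition}

\begin{theorem}\label{oriented}
Let $k$ be sufficiently large, and let $G$ have an orientation such that
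\begin{enumerate}[label=(\roman*)]
\item every out-degree is at most $(k+k^{1/300})/2$, and
\item $\slack(Y)\ge k^{1-1/300}$ whenever $|Y|=k+1-p$ and $0\le p\le k/4$.
\end{enumerate}
Then $G$ is $k$-choosable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{oriented}]
Write $\nu=\nu(M)$ and $c(n)=\sum_{i=1}^{s}\sum_{r=0}^{n-1}\min\{m_i,r\}$. For $n\ge\max_i m_i$ we have $c(n)=Sn-S(\sigma+1)/2$, and hence
\begin{equation}\label{roots}
\binom n2-c(n)=\frac{(n-\nu)(n-\nu')}{2},\qquad\text{where }\nu+\nu'=2S+1\text{ and }\nu\nu'=S(\sigma+1).
\end{equation}
Since $\nu\ge S$, we get $0<\nu'\le\sigma+1$. Thus $2S-\sigma\le\nu\le 2S+1$.

Let $k=\lfloor\nu+S^{-1/400}\rfloor$ and $\delta=\binom{k+1}2-c(k+1)$. As $\sigma\le S^{1/400}$ and $S$ is large,
\[
2S\le k+\sigma+1\le k+k^{1/300}\qquad\text{and}\qquad \delta\ge\tfrac12S^{1-1/400}\ge k^{1-1/300}.
\]
Direct each edge of $G_i$ towards its earlier end in a degeneracy order of $G_i$. All out-degrees are at most $S$, so (i) holds.

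Let $|Y|=k+1-p$ with $0\le p\le k/4$. For $v\in Y$, let $\alpha_i(v)$ and $\beta_i(v)$ count the out-neighbors of $v$ in $G_i$ that lie inside and outside $Y$, respectively. If exactly $r$ vertices of $Y$ precede $v$ in the $i$th order, then
\[
\alpha_i(v)+\min\{p,\beta_i(v)\}\le\min\{m_i,r+p\}.
\]
Also $\min\{p,\out_Y(v)\}\le\sum_i\min\{p,\beta_i(v)\}$, and $c(p)\ge\binom p2$ because $p\le S$. Summing over $v$ and $i$ gives
\[
e(Y)+\sum_{v\in Y}\min\{p,\out_Y(v)\}\le c(k+1)-c(p)\le\binom{k+1}2-\delta-\binom p2=\binom{|Y|}2+p|Y|-\delta .
\]
This says that $\slack(Y)\ge\delta$, so (ii) holds. Therefore $G$ is $k$-choosable.
\end{proof}

\section{Structural result}\label{sec:structure}
In this section and the next, $k$ is sufficiently large, every list $L(v)$ has size $k$, and $\lambda=\lceil k^{1/300}\rceil$. Thus $\lambda^{300}/2\le k\le\lambda^{300}$.

We use two standard probabilistic tools; see \cite{AS}. By Chernoff's bounds, a binomial variable with mean at least $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$, and one with mean at most $\mu$ is above $2\mu$ with probability at most $e^{-\mu/3}$. By the Local Lemma, finitely many events can all be avoided if each has probability at most $q$, each is mutually independent of all but at most $D$ others, and $eq(D+1)\le1$. We also need independent transversals.

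\begin{theorem}[Haxell \cite{Haxell}]\label{haxell}
Let $V_1,\dots,V_n$ be disjoint vertex sets, each of size at least $2\Delta$, in a graph of maximum degree at most $\Delta$, where $\Delta\ge 1$. Then some independent set consists of one vertex from each $V_i$.
\end{theorem}

Let $H$ be a graph with lists $L$, and let $a$ be a function from $V(H)$ to the nonnegative integers. We think of $a(v)$ as the number of extra colors that $v$ may be asked to avoid.

\begin{definition}
A \textbf{move} is either a single vertex, or a pair of nonadjacent vertices at least one of which satisfies $a(v)\le\lambda^{180}$. A nonempty set $W\subseteq V(H)$ is \textbf{reducible} if it has a partition into a sequence of moves with the following property. Every $L$-coloring of $H-W$ can be extended to $H$ one move at a time, even if just before each move an adversary forbids up to $a(v)$ colors at each vertex $v$ of that move.
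\end{definition}

\begin{definition}
A set $Z\subseteq V(H)$ is a \textbf{near-clique} if there is a nonnegative function $w$ on $Z$ such that
\begin{enumerate}[label=(Z\arabic*)]
\item $|Z|\ge k-\lambda^{10}$ and $\sum_{u\in Z}w(u)\le\lambda^2k$;
\item $\deg_H(u)\le k+w(u)$ and $a(u)\le w(u)$ for all $u\in Z$;
\item every $u\in Z$ with $w(u)\le\lambda^{180}$ is adjacent to all other vertices of $Z$.
\end{enumerate}
\end{definition}

The next proof saves colors by repeating them on nonadjacent neighbors, unless some neighborhood is nearly complete. This dichotomy goes back to Reed \cite{Reed} and Molloy and Reed \cite{MR}, and Kelly and Postle \cite{KP} developed it for average degree.

\begin{theorem}\label{structure}
If $H$ is nonempty and $\sum_{v}\big(\deg_H(v)+2a(v)\big)\le(k+\lambda+2)|V(H)|$, then $H$ has a reducible set or a near-clique.
\end{theorem}

\begin{proof}
Let $V=V(H)$ and $x(v)=\deg_H(v)+a(v)-k+1$. A single vertex $v$ can be colored against the adversary whenever
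\begin{equation}\label{greedy}
\text{its colored neighbors use at most $\deg_H(v)-x(v)$ colors of $L(v)$.}
\end{equation}
In particular, $\{v\}$ is reducible if $x(v)\le0$. So assume that $x(v)\ge1$ for all $v$.

The hypothesis says that $\sum_v(x(v)+a(v))\le(\lambda+3)|V|$. Hence $W=V$ satisfies
\[
\sum_{v\in W}\big(4x(v)+a(v)+\deg_{V\setminus W}(v)\big)\le5\lambda|W|.
\]
Let $W$ be a minimal nonempty set satisfying this inequality. For $v\in W$, put
\[
b(v)=a(v)+\deg_{V\setminus W}(v)\qquad\text{and}\qquad w(v)=4x(v)+b(v).
\]
We claim that
\begin{equation}\label{expand}
e(Y,W\setminus Y)\ge\sum_{v\in Y}\big(w(v)-5\lambda\big)\qquad\text{for every nonempty }Y\subseteq W.
\end{equation}
For $Y=W$ this is the choice of $W$. Otherwise minimality gives $\sum_{v\in W\setminus Y}w(v)+e(Y,W\setminus Y)>5\lambda|W\setminus Y|$, and we subtract this from the inequality for $W$.

Note that $\deg_W(v)=k-1+x(v)-b(v)$. So \eqref{expand} with $Y=\{v\}$ gives $3x(v)+2b(v)\le k+5\lambda$. Consequently
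\begin{equation}\label{degrees}
b(v)\le(k+5\lambda)/2\qquad\text{and}\qquad k/3\le k-b(v)\le\deg_W(v)\le2k .
\end{equation}

Call $v\in W$ \textbf{low} if $w(v)\le\lambda^2$. A \textbf{good pair} consists of two nonadjacent vertices of $W$, at least one of which has $w\le\lambda^{180}$. Every good pair is a move. A low vertex $v$ is \textbf{rich} if $N_W(v)$ contains $\lambda^9$ disjoint good pairs. Let $F$ be the set of low vertices with at least $k/4$ rich neighbors.

\begin{case}
There is a nonempty set $Y\subseteq W\setminus F$ such that $\deg_{W\setminus Y}(v)<2x(v)+\lambda$ for all $v\in Y$.
\end{case}

Since $2x(v)\le w(v)/2$, inequality \eqref{expand} gives $\sum_{v\in Y}w(v)\le12\lambda|Y|$. By \eqref{degrees},
\[
\sum_{v\in Y}\ \sum_{u\in N_Y(v)}w(u)\le24\lambda k|Y|.
\]
Call $v\in Y$ \textbf{typical} if it is low and $\sum_{u\in N_Y(v)}w(u)\le\lambda^2k$. At most $36|Y|/\lambda$ vertices of $Y$ are not typical, and each has at most $2k$ neighbors in $Y$. So some typical vertex $u$ has at most $144k/\lambda$ neighbors in $Y$ that are not typical.

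Every low vertex of $Y$ has at least $k-2\lambda^2$ neighbors in $Y$. Thus $u$ has at least $k/2$ typical neighbors. Since $u\notin F$, one of them, say $v$, is not rich.

Let $Z$ be obtained from $N_Y(v)$ by deleting a maximal family of disjoint good pairs. Then $|Z|\ge k-2\lambda^2-2\lambda^9$, so (Z1) holds. Property (Z2) follows from the definitions of $x$ and $w$. Property (Z3) holds because $Z$ contains no good pair. Hence $Z$ is a near-clique.

\begin{case}
There is no such set $Y$.
\end{case}

We show that $W$ is reducible. Choosing vertices from last to first, we can order $W\setminus F$ as $v_1,\dots,v_n$ so that each $v_i$ has a set $T_i$ of $2x(v_i)+\lambda$ neighbors in $F\cup\{v_{i+1},\dots,v_n\}$. Call the sets $T_i$ and the sets $N_W(y)$ with $y\in W$ \textbf{test sets}. Each has between $\lambda$ and $2k$ elements, and each vertex lies in at most $4k$ of them.

First, make each rich vertex a \textbf{seed} independently with probability $\lambda^3/k$. We require that every vertex of $F$ has at least $\lambda^2$ neighbors that are seeds, and that every vertex of $W$ has at most $4\lambda^3$ such neighbors. Each requirement fails with probability at most $e^{-\lambda}$ and shares trials with at most $8k^2$ others. By the Local Lemma, we can fix seeds meeting all the requirements.

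For each seed $v$, fix $\lambda^9$ disjoint good pairs in $N_W(v)$ and discard those containing a seed. At least $\lambda^9/2$ remain, and we call them the \textbf{options} of $v$. Options of different seeds are regarded as different objects. Every vertex lies in at most $4\lambda^3$ options.

Next, retain each option independently with probability $1/(200\lambda^3)$. We require that every seed retains at least $16\lambda^5$ options, and that every test set $T$ meets at most $|T|/20$ retained options. The two expectations are at least $\lambda^6/400$ and at most $|T|/50$, respectively. So each requirement fails with probability at most $e^{-\lambda/150}$. Each involves at most $k^2$ trials, and each trial affects at most $9k$ requirements. The Local Lemma again gives an outcome meeting them all.

For each seed $v$, form $x(v)\le\lambda^2$ disjoint families of $16\lambda^3$ retained options of $v$. An option intersects at most $8\lambda^3$ others. By Theorem~\ref{haxell}, we can select one option from each family so that all selected pairs are disjoint. They cover at most a tenth of any test set.

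The sequence of moves begins with the selected pairs. Then come the vertices that are neither paired nor seeds: first those among $v_1,\dots,v_n$ in this order, and then those in $F$. The seeds come last.

Consider a pair $\{y,y'\}$ selected for a seed $v$, where $w(y)\le\lambda^{180}$. Let $A(y)$ and $A(y')$ be the sets of colors that these vertices can legally take at their turn. We have $|A(y)|\ge k-b(y)-\deg_W(y)/10$, and likewise for $y'$. By \eqref{degrees}, both sets are nonempty and
\[
|A(y)|+|A(y')|\ge2k-\lambda^{180}-\frac{k+5\lambda}2-\frac{2k}5>k.
\]
So either the two sets intersect, or one of them contains a color outside $L(v)$. In both cases we can color $y$ and $y'$ using at most one color of $L(v)$.

It remains to check \eqref{greedy} for the single vertices. At its turn, a vertex $v_i$ that is not a seed has at least $9|T_i|/10\ge x(v_i)$ uncolored neighbors. A vertex $v\in F$ that is not a seed has at least $\lambda^2\ge x(v)$ uncolored neighbors, namely seeds. A seed $v$ has $x(v)$ disjoint pairs of neighbors, each using at most one color of $L(v)$. Hence $W$ is reducible.
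\end{proof}

\section{Orientation type result}\label{sec:orientation}
In this section, $G$ is an oriented graph satisfying the hypotheses of Theorem~\ref{oriented}. We set
\[
R=\lambda^{15},\qquad\theta=\lambda^{31},\qquad N=\lambda^{75},\qquad g=\lambda^{197}.
\]
We first put near-cliques into a more convenient form.

\begin{lemma}\label{cluster}
Let $X\subseteq V(G)$, and suppose that $G[X]$ has a near-clique with respect to a function $a$. Then there are sets $C\subseteq Q\subseteq X$ such that, with $p=k+1-|Q|$,
\begin{enumerate}[label=(C\arabic*)]
\item $C$ is a nonempty clique, and every $u\in C$ satisfies $a(u)\le\lambda^{14}$ and $\deg_{X\setminus Q}(u)\le R$;
\item every vertex of $X\setminus Q$ has more than $k\lambda^{-12}$ non-neighbors in $C$;
\item $1\le p\le2\lambda^{10}$ and $\sum_{u\in C}(p-\out_Q(u))^{+}\ge k/(2\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a near-clique with function $w$, and let $C=\{u\in Z: w(u)\le\lambda^{14}\}$. Then $|Z\setminus C|\le k\lambda^{-12}$, so $|C|\ge k/2$. Each $u\in C$ is adjacent to the rest of $Z$, and so it has at most $\lambda^{10}+1+w(u)\le R$ neighbors in $X\setminus Z$.

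Let $A$ be the set of vertices of $X\setminus Z$ with at most $k\lambda^{-12}$ non-neighbors in $C$, and let $Q=Z\cup A$. Then (C1) and (C2) hold. Counting the edges between $A$ and $C$ gives
\[
|A|\,|C|/2\le(\lambda^{10}+1)|C|+\lambda^2k,
\]
so $|A|\le3\lambda^{10}$. At most $\lambda^{122}$ vertices of $Z$ have $w>\lambda^{180}$. By (Z3),
\[
\bar e(Q)\le\lambda^{244}+|A|\big(2k\lambda^{-12}+|A|\big)\le k/(4\lambda).
\]

Hypothesis (ii) with $p=0$ says that any $k+1$ vertices span at least $k/\lambda$ nonadjacent pairs. Hence $|Q|\le k$, and so $1\le p\le\lambda^{10}+1$. Applying (ii) to $Q$ gives $\slack(Q)\ge k/\lambda$. The term $\bar e(Q)$ contributes at most $k/(4\lambda)$ to the slack. The vertices of $Q\setminus C$ contribute at most $p(k\lambda^{-12}+3\lambda^{10})\le k/(4\lambda)$. This proves (C3).
\end{proof}

We call $(Q,C)$ a \textbf{cluster} of $X$ with \textbf{core} $C$. Its \textbf{terminals} are the vertices of $X\setminus Q$ that have a neighbor in $C$.

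To prove Theorem~\ref{oriented}, we take $G$ apart by removing reducible sets and cores, and then color the pieces in reverse order. A core may fail to be colorable if its terminals are colored badly. However, as long as the remaining terminals are able to cause this, many arcs must point from them into the core. These arcs lower the average degree of the remaining graph, and that pays for a few extra restrictions on the terminals.

\begin{proof}[Proof of Theorem~\ref{oriented}]
The proof has four steps.

\begin{step}
Removing the vertices.
\end{step}

We construct sets $V(G)=X_0\supsetneq X_1\supsetneq\dots\supsetneq X_n=\emptyset$. Each $X_i\setminus X_{i+1}$ will be a reducible set of $G[X_i]$ or the core of a cluster of $X_i$.

Suppose that $X_i$ has been defined, and let $(Q,C)$ be a cluster whose core was removed earlier. For $u\in C$, let $t_i(u)$ be the number of terminals of this cluster that lie in $X_i$ and are adjacent to $u$. The cluster is \textbf{active} at time $i$ if
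\[
\sum_{u\in C}\big(p-t_i(u)\big)^{+}<\frac{k}{4\lambda},\qquad\text{where }p=k+1-|Q|.
\]
The left side is nondecreasing in $i$, so an inactive cluster stays inactive. By (C3), every cluster is inactive once $X_i$ is empty. If the cluster is active, then the number of arcs from $X_i$ into $C$ is at least
\begin{equation}\label{arcs}
\sum_{u\in C}\big(t_i(u)-\out_Q(u)\big)^{+}\ge\sum_{u\in C}\Big(\big(p-\out_Q(u)\big)^{+}-\big(p-t_i(u)\big)^{+}\Big)\ge\frac{k}{4\lambda}.
\end{equation}

For $y\in X_i$, let $U_i(y)$ be the set of neighbors of $y$ in the cores of those active clusters that have $y$ as a terminal. Put
\[
a_i(y)=1+\big\lfloor\lambda^{-17}|U_i(y)|\big\rfloor .
\]
Suppose that $h$ clusters are active. Their cores are pairwise disjoint and avoid $X_i$. By (i) and \eqref{arcs},
\[
e(X_i)+\frac{hk}{4\lambda}\le\frac{k+\lambda}2|X_i|.
\]
By (C1), we have $\sum_y|U_i(y)|\le hkR$, so $\sum_y a_i(y)\le|X_i|+hk\lambda^{-2}$. Together these give
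\[
\sum_{y\in X_i}\big(\deg_{X_i}(y)+2a_i(y)\big)\le(k+\lambda+2)|X_i|.
\]
If $X_i\ne\emptyset$, then Theorem~\ref{structure} and Lemma~\ref{cluster}, applied with $a_i$, give a reducible set or a cluster. We remove the reducible set or the core to obtain $X_{i+1}$.

For $y\in X_i\setminus X_{i+1}$, write $U(y)=U_i(y)$ and $a(y)=a_i(y)$. If $y$ is a terminal of a cluster that is active at time $i$, then $y$ is a \textbf{controlled} terminal of that cluster. We call $y$ \textbf{small} if $|U(y)|\le g$, and \textbf{large} otherwise. Since $|U(y)|<\lambda^{17}a(y)$, every vertex with $a(y)\le\lambda^{180}$ is small. In particular, each move contains at most one large vertex.

Let $j$ be the first time at which a cluster $(Q,C)$ is inactive. Its uncontrolled terminals are exactly its terminals in $X_j$. Call $u\in C$ a \textbf{candidate} if $t_j(u)\le p-1$. There are at least $k/(4\lambda p)\ge k\lambda^{-12}$ candidates.

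\begin{step}
Choosing a pool in each core.
\end{step}

We choose a set $P\subseteq C$, called the \textbf{pool}, for every cluster so that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item $|P|\le2N$, and $P$ contains at least $N$ candidates.
\item Every controlled terminal of the cluster has at least $3\theta$ non-neighbors in $P$.
\item For every vertex $y$, the set $U(y)$ contains at most $\lceil|U(y)|/g\rceil$ pool vertices. It contains none if $y$ is itself a pool vertex.
\end{enumerate}

For each $y$, list $U(y)$ core by core. Cut this list into $\lceil|U(y)|/g\rceil$ consecutive groups, all but the last of size exactly $g$. Define an auxiliary graph on the union of the cores by joining $u$ and $u'$ if they lie in a common group, or $u\in U(u')$, or $u'\in U(u)$. By (C1), a core vertex $u$ lies in at most $R$ sets $U(y)$ and satisfies $|U(u)|\le\lambda^{31}$. So the auxiliary graph has maximum degree at most $2Rg$.

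Call a controlled terminal of $(Q,C)$ \textbf{heavy} if it has more than $gN/2$ neighbors in $C$. There are at most $2kR/(gN)\le2\lambda^{43}$ heavy terminals. In each core, choose pairwise disjoint sets of size $4Rg$ as follows: take $N$ sets of candidates, and for each heavy terminal take $3\theta$ sets of its non-neighbors. These are at most $2N$ sets, of total size at most $8\lambda^{287}\le k\lambda^{-12}$. By (C2) and the count of candidates, they can be chosen greedily.

By Theorem~\ref{haxell}, the auxiliary graph has an independent set consisting of one vertex from each chosen set. Let the pools be its intersections with the cores. Then (P1) and (P3) hold, and (P2) holds for heavy terminals. For any other controlled terminal $y$, the neighbors of $y$ in $C$ meet at most $N/2+2$ groups of $U(y)$. So $y$ has at least $N/2-2\ge3\theta$ non-neighbors in $P$.

We now trim some of the pools. Call a cluster \textbf{diverse} if, for every $v\in P$, more than $\theta$ vertices $u\in P$ satisfy $|L(u)\setminus L(v)|>\theta$. If a cluster is not diverse, fix a vertex $v$ for which this fails, and delete the at most $\theta$ such vertices $u$ from $P$. From now on, $P$ denotes the trimmed pool.

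Property (P3) still holds. Every pool has at least $N-\theta$ candidates and at least $2\theta$ non-neighbors of each controlled terminal. For a cluster that is not diverse, at most $2\theta|P|$ colors lie in some but not all of the lists on $P$.

\begin{step}
Reserving colors.
\end{step}

We shall color the sets $X_i\setminus X_{i+1}$ for $i=n-1,\dots,0$, one move at a time. A cluster that is first inactive at time $j$ is \textbf{opened} when the coloring of $X_j$ is complete. At that moment, its uncontrolled terminals are colored and its controlled terminals are not. It stays open until we start to color its core.

Consider an open cluster $(Q,C)$ with pool $P$. A color is \textbf{available} at $u\in C$ if it lies in $L(u)$ and appears on no terminal of this cluster adjacent to $u$. A color is \textbf{free} if it is available at $\theta$ or more vertices of $P$. We shall \textbf{reserve} certain colors for pool vertices at which they are available. Within a cluster, different reservations use different colors and different vertices.

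We may declare the cluster \textbf{settled}, after which it gets no further reservations. We do so only when the following holds.
\begin{enumerate}[label=(S)]
\item There are $R$ pool vertices without a reservation, at each of which at least $R$ reserved colors are unavailable.
\end{enumerate}
Once true, (S) remains true, since an unavailable color never becomes available. Note that (S) holds if exactly $R$ colors are reserved and none of them is free. Indeed, all $R$ colors are then unavailable at all but at most $R\theta$ pool vertices.

When a cluster is opened, there are three possibilities.
\begin{enumerate}[label=(\alph*)]
\item \emph{The cluster is diverse.} Fix $R$ pool vertices. For each fixed vertex $v$, reserve $R$ colors outside $L(v)$ for pool vertices other than the fixed ones. This can be done greedily, because $\theta>R^2+R$ and each pool vertex is adjacent to at most $R$ terminals. Declare the cluster settled.

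\item \emph{It is not diverse, and fewer than $|Q|$ colors are free.} Each candidate has at least $k-p+1=|Q|$ available colors, so one of them is not free. Repeatedly take a candidate in $P$ at which no reserved color is available, and reserve for it an available color that is not free. Since $N-\theta>R\theta$, we can do this $R$ times. Declare the cluster settled.

\item \emph{It is not diverse, and at least $|Q|$ colors are free.} Whenever a color ceases to be free, reserve it for a pool vertex that has no reservation and at which it is available. If the number of reservations reaches $R$, declare the cluster settled.
\end{enumerate}

To keep the reservations valid, we forbid the following colors at a vertex $y$ just before its move.
\begin{itemize}
\item If $y$ is small, then $U(y)$ contains at most one pool vertex by (P3). We forbid the color reserved for that vertex, if there is one.
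\item If $y$ is large, consider each cluster whose pool meets $U(y)$. We forbid all its reserved colors. If it is not settled, we also forbid every color that is available at some but not all of its pool vertices.
\end{itemize}
At most $a(y)$ colors are forbidden. This is clear if $y$ is small. If $y$ is large, then at most $2|U(y)|/g$ clusters are involved, and each contributes at most $R^2+(2\theta+R)\cdot 2N\le6\theta N$ colors. The total is at most $12\lambda^{-91}|U(y)|<a(y)$. Moreover, by (P3), nothing is forbidden at a pool vertex.

Every terminal colored after the opening is controlled. So a reserved color stays available at its vertex.

We check that the reservations in (c) can always be made. Consider a move while the cluster is open and not settled. Suppose that the move contains a large terminal with a neighbor in $P$. Before the move, the color it receives was available at all vertices of $P$ or at none. Any other vertex of the move is small, so in the first case this color is still available at $2\theta-1$ or more vertices. In neither case does it cease to be free. Hence a color can cease to be free only through small terminals, each of which has at most one neighbor in $P$. Such a color is still available at $\theta-2>R$ or more pool vertices, so it can be reserved.

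It follows that, as long as an open cluster is not settled,
\begin{equation}\label{enough}
\text{at least $|Q|$ colors are free or reserved, and fewer than $R$ are reserved.}
\end{equation}

\begin{step}
Coloring the pieces.
\end{step}

Suppose that $X_{i+1}$ has been colored. If $X_i\setminus X_{i+1}$ is a reducible set, then by definition we can color it while avoiding the forbidden colors.

Otherwise $X_i\setminus X_{i+1}$ is the core of a cluster $(Q,C)$ with pool $P$. The colored neighbors of $C$ are terminals or vertices of $Q\setminus C$. Give each reserved color that does not appear on $Q\setminus C$ to the vertex for which it is reserved. Now every reserved color appears on $Q$. Let $P'$ be the set of uncolored vertices of $P$, so that $|P'|\ge N-\theta-R^2$.

Next, color the vertices of $C\setminus P$ one by one. Since $|Q|\le k$ and $P'$ is uncolored, each of them has at least $|P'|-R-\lambda^{14}>0$ legal colors that are not forbidden.

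For $u\in P'$, let $L'(u)$ be the set of colors that are available at $u$ and do not appear on $Q$. At most $|Q|-|P'|$ colors appear on $Q$, so $|L'(u)|\ge|P'|-R$. It suffices to find distinct representatives for the sets $L'(u)$.

Hall's condition clearly holds for subsets of $P'$ of size at most $|P'|-R$. So let $J\subseteq P'$ with $|P'\setminus J|<R$. We show that the sets $L'(u)$ with $u\in J$ cover at least $|P'|$ colors.

If the cluster is settled, then $J$ contains one of the $R$ vertices in (S), say $u$. At least $R$ of the colors on $Q$ are already unavailable at $u$. Hence
\[
|L'(u)|\ge(k-R)-(|Q|-|P'|-R)\ge|P'|.
\]
If the cluster is not settled, then by \eqref{enough} at least $|P'|$ colors are free or reserved and do not appear on $Q$. These colors are all free, because the reserved colors appear on $Q$. Each is available at $\theta-R\ge R$ or more vertices of $P'$, and therefore at some vertex of $J$.

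By Hall's theorem, the coloring extends to $P'$, and thus to $X_i$. Continuing down to $i=0$, we obtain an $L$-coloring of $G$.
\end{proof}

\section{Applications}\label{sec:applications}
Let $\chi(M)$ and $\chi_\ell(M)$ be the maximum chromatic number and the maximum choice number of an $M$-composed graph. In view of Theorem~\ref{complete}, Conjecture~\ref{KS} says that $\chi(M)=\lfloor\nu(M)\rfloor$. Under the hypotheses of Theorem~\ref{main}, the relations in \eqref{roots} give
\begin{equation}\label{approx}
\nu(M)=2S+1-\frac{S(\sigma+1)}{\nu(M)}=2S-\frac{\sigma-1}{2}+O\Big(\frac{\sigma^2}{S}\Big).
\end{equation}

\begin{theorem}\label{exact}
Let $S$ be sufficiently large, and let $m_i\le S^{1/400}$ for all $i$. Then
\[
\lfloor\nu(M)\rfloor\le\chi(M)\le\chi_\ell(M)\le\lfloor\nu(M)\rfloor+1 .
\]
If $\sigma$ differs from every odd integer by at least $3S^{-1/400}$, then $\chi(M)=\chi_\ell(M)=\lfloor\nu(M)\rfloor$.
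\end{theorem}

\begin{proof}
The inequalities follow from Theorems~\ref{complete} and~\ref{main}. Under the condition on $\sigma$, equation \eqref{approx} shows that $\nu(M)$ differs from every integer by more than $S^{-1/400}$. So $\lfloor\nu(M)+S^{-1/400}\rfloor=\lfloor\nu(M)\rfloor$.
\end{proof}

If all $m_i$ are equal to $d$, then $\sigma=d$. Theorem~\ref{main} and \eqref{approx} give the following result.

\begin{corollary}\label{equal}
Let $d$ be a positive integer, let $s$ be sufficiently large in terms of $d$, and let $G$ be a union of $s$ graphs that are $d$-degenerate.
\begin{enumerate}[label=(\roman*)]
\item If $d$ is even, then $\chi_\ell(G)\le2sd-d/2$, and a complete graph attains this bound.
\item If $d$ is odd, then $\chi_\ell(G)\le2sd-(d-1)/2$, which is within one of the best possible bound.
\end{enumerate}
\end{corollary}

The condition on $\sigma$ in Theorem~\ref{exact} rarely fails.

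\begin{corollary}
Fix $m\ge2$. Among the nondecreasing sequences $M$ of length $s$ with entries at most $m$, Conjecture~\ref{KS} holds for all but a proportion $O(s^{-1/400})$.
\end{corollary}

\begin{proof}
Let $n_r$ be the number of entries equal to $r$. There are $\Theta(s^{m-1})$ choices of $(n_1,\dots,n_m)$. If $s$ is large and the conjecture fails for $M$, then by Theorem~\ref{exact} there is an odd $j\le m$ with
\[
\Big|\sum_{r=1}^{m}r(r-j)n_r\Big|=S|\sigma-j|=O\big(s^{1-1/400}\big).
\]
Fix $j$, an index $r\ne j$, and all the numbers other than $n_r$ and $n_j$. Then $n_r$ has $O(s^{1-1/400})$ possible values, and it determines $n_j$. So there are $O(s^{m-1-1/400})$ exceptional sequences.
\end{proof}

\section{Open questions}
Our results do not settle Conjecture~\ref{KS} in full. Two kinds of sequences remain.

\subsection{Problem 1}
Can the error term in Theorem~\ref{main} be removed? It matters only when the smallest complete graph that is not $M$-composed exceeds the edge bound $c(n)$ by fewer than $S^{1-1/400}$ edges. For instance, for large $s$, a union of $s$ graphs that are $3$-degenerate is conjectured to be $(6s-2)$-colorable, while Corollary~\ref{equal} gives $6s-1$. Here $K_{6s-1}$ exceeds the bound by a single edge. The argument for \eqref{arcs} then guarantees too few arcs to pay for the restrictions on the terminals.

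\subsection{Problem 2}
What happens when $S$ is small, or when some $m_i$ is comparable with $S$? Theorem~\ref{structure} needs the number of colors to be large and close to the average degree. It therefore gives nothing for Tarsi's sequence $(1,2)$, or for the sequences $(1,m)$ and $(d,d)$. A natural next step is the following consequence of Conjecture~\ref{KS}.

\begin{conjecture}
The union of two $d$-degenerate graphs has chromatic number at most $(2+\sqrt2+o(1))d$.
\end{conjecture}

\end{document}
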